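\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{bbm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of Weyl's law under minimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Frank's theorem on Weyl asymptotics for Schr\"odinger operators with locally integrable potentials on arbitrary open sets. The main step is Dirichlet bracketing on cubes whose side is proportional to the semiclassical parameter, followed by Fatou's lemma. It treats the counting function and all Riesz means at once.
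\end{abstract}

\maketitle

\section{Introduction and main result}

Weyl's law for the Dirichlet Laplacian $-\Delta_\Omega$ on an open set $\Omega\subset\R^d$ and a real potential $V$ is the formula
\begin{equation}\label{eq:weyl}
\lim_{h\to 0_+} h^d \Tr\left(-h^2\Delta_\Omega+V\right)_-^\gamma = L_{\gamma,d}^\cl \int_\Omega V(x)_-^{\gamma+d/2}\,dx \,.
\end{equation}
Here $t_\pm:=\max\{\pm t,0\}$ and
$$
L_{\gamma,d}^\cl := \int_{\R^d} (|\xi|^2-1)_-^\gamma \,\frac{d\xi}{(2\pi)^d} = (4\pi)^{-d/2}\,\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+d/2+1)} \,.
$$
We agree that $t_-^0:=\1_{\{t<0\}}$, so for $\gamma=0$ the trace counts the negative eigenvalues.

The classical way to prove \eqref{eq:weyl}, going back to Weyl \cite{Wey}, is to cut $\Omega$ into cubes. Birman, Solomyak and Rozenblum combined this with a priori bounds in order to admit rough data; see \cite{BiSo,Ro1}. For $\gamma$ as in Theorem \ref{main} below, their method covers all $V\in L^{\gamma+d/2}(\Omega)$. Frank \cite{Fr} showed by a different method, based on coherent states, that the positive part of $V$ need only be locally integrable. The purpose of this note is to show that cutting into cubes gives his result as well, and with less effort.

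As in \cite{Fr}, the operator $-h^2\Delta_\Omega+V$ is the one associated with the form
$$
\int_\Omega \left(h^2|\nabla\psi|^2+V|\psi|^2\right)dx\,, \qquad \psi\in H^1_0(\Omega)\cap L^2(\Omega,V_+\,dx)\,.
$$
This form is closed and bounded below whenever $V\in L^1_\loc(\Omega)$ and $V_-$ is infinitesimally form bounded with respect to $-\Delta_\Omega$. In the following theorem the latter property holds by Sobolev's inequality \cite[Section 4.1]{FrLaWe}.

\begin{theorem}[Frank \cite{Fr}]\label{main}
Assume that $\gamma\geq 1/2$ for $d=1$, that $\gamma>0$ for $d=2$ and that $\gamma\geq0$ for $d\geq 3$. Then \eqref{eq:weyl} holds for every open set $\Omega\subset\R^d$ and every $V\in L^1_\loc(\Omega)$ with $V_-\in L^{\gamma+d/2}(\Omega)$.
\end{theorem}

\emph{Remarks.} (a) We prove, independently of each other, the inequalities
\begin{align}
\liminf_{h\to 0_+} h^d \Tr\left(-h^2\Delta_\Omega+V\right)_-^\gamma &\geq L_{\gamma,d}^\cl \int_\Omega V_-^{\gamma+d/2}\,dx \,, \label{eq:lower}\\
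\limsup_{h\to 0_+} h^d \Tr\left(-h^2\Delta_\Omega+V\right)_-^\gamma &\leq L_{\gamma,d}^\cl \int_\Omega V_-^{\gamma+d/2}\,dx \,. \label{eq:upper}
\end{align}
As pointed out in \cite{Fr}, it is \eqref{eq:lower} that goes beyond the classical theory.

(b) The proof in \cite{Fr} starts with $\gamma=1$, where coherent states apply, and reaches $\gamma>1$ by integration. For $\gamma<1$, even the lower bound passes through the two-sided asymptotics with exponent $\gamma+1$, which are differentiated with respect to $V$ to give weak convergence of densities. We replace this chain by the single min--max estimate \eqref{eq:key}. No coherent states, density matrices, localization formula or weak limits appear, and there are no cases to distinguish in $\gamma$.

(c) The idea is to use cubes of side $rh$ and to let $h\to0_+$ before $r\to\infty$. A cube of fixed size requires of the order of $h^{-d}$ trial functions, and their linear combinations can concentrate where $V$ is large. On a cube of side $rh$ a fixed number of them suffices. On their span, the error made in replacing $V$ by a constant is controlled by an $L^1$ average, and this average tends to zero at Lebesgue points. We have not found this argument in the literature.

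(d) The closest work known to us, apart from \cite{Fr}, is by Carlen, Frank and Larson \cite[Section 3]{CaFrLa}. They too combine Lebesgue's differentiation theorem with Fatou's lemma in a lower bound for locally integrable potentials. Their potentials are nonnegative and homogeneous, and their proof uses heat traces, coherent states and a Tauberian theorem.

(e) Our proof of \eqref{eq:upper} is the classical one; compare \cite[Theorem XIII.80]{ReSi} and \cite[Theorem 4.46]{FrLaWe}. Like the proof in \cite{Fr}, it uses the Lieb--Thirring inequality (for $\gamma=0$, the Cwikel--Lieb--Rozenblum inequality). We could quote this inequality, as is done there, but we include a short proof by a known covering argument. Thus no eigenvalue bound or asymptotic formula is taken from elsewhere.

(f) The method also gives the magnetic version of Theorem \ref{main}. The sharp Lieb--Thirring inequality of Laptev and Weidl \cite{LaWe}, on which the proof of that version in \cite{Fr} depends, is not needed.

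\medskip

The converse statement in \cite{Fr} requires no additional argument.

\begin{corollary}
Let $\gamma\geq0$ and $V\in L^1_\loc(\Omega)$, with $V_-$ infinitesimally form bounded with respect to $-\Delta_\Omega$. If the left side of \eqref{eq:lower} is finite, then $V_-\in L^{\gamma+d/2}(\Omega)$.
\end{corollary}

\begin{proof}
In Subsection \ref{sec:lower} we prove \eqref{eq:lower} for all such $\gamma$ and $V$, whether or not its right side is finite.
\end{proof}

Section \ref{sec:proof} contains the proof of Theorem \ref{main}. The Lieb--Thirring inequality is proved in Section \ref{sec:lt}, and magnetic fields are added in Section \ref{sec:mag}.


\section{Proof of the main result}\label{sec:proof}

After recalling some standard facts, we prove \eqref{eq:lower} in Subsection \ref{sec:lower} and \eqref{eq:upper} in Subsection \ref{sec:upper}. From now on $p:=\gamma+d/2$.

\subsection{Basic properties of eigenvalues on cubes}

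For a selfadjoint operator $H$ that is bounded below, let $N(-\tau,H)$ be the dimension of its spectral subspace for $(-\infty,-\tau)$. By the variational principle, this is the supremum of the dimensions of the subspaces of the form domain (or of a form core) on which the form of $H+\tau$ is negative definite. In particular, $N(-\tau,H)\leq m$ if $m$ linear conditions make this form nonnegative. We have $\Tr H_-^0=N(0,H)$ and
$$
\Tr H_-^\gamma=\gamma\int_0^\infty N(-\tau,H)\,\tau^{\gamma-1}\,d\tau \qquad\text{for } \gamma>0\,.
$$
Hence a linear inequality between counting functions that holds for all $\tau\geq0$ carries over to these traces for all $\gamma\geq 0$.

All cubes have sides parallel to the axes, and operators on a cube act on its interior. On a cube $Q$ of side $rh$, the eigenvalues of $-h^2\Delta$ are $\pi^2|k|^2/r^2$, where $k\in\N^d$ for Dirichlet and $k\in\N_0^d$ for Neumann conditions. We list them in nondecreasing order as $\lambda_n(r)$ and $\mu_n(r)$, $n\geq 1$, respectively. They do not depend on $h$. By convergence of Riemann sums, for every $v\in\R$,
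\begin{equation}\label{eq:riemann}
\lim_{r\to\infty} r^{-d}\sum_n (\lambda_n(r)+v)_-^\gamma
=\lim_{r\to\infty} r^{-d}\sum_n (\mu_n(r)+v)_-^\gamma
= L_{\gamma,d}^\cl\, v_-^p \,.
\end{equation}
The normalized Dirichlet eigenfunctions are products of sines and are bounded by $(2^d/|Q|)^{1/2}$. By the Schwarz inequality, an $L^2$-normalized linear combination $\psi$ of the first $n$ of them satisfies
\begin{equation}\label{eq:sup}
|\psi|^2\leq 2^d n/|Q| \qquad\text{on } Q\,.
\end{equation}

\subsection{Lower bound on $\Tr(-h^2\Delta_\Omega+V)_-^\gamma$}\label{sec:lower}

Here we assume only that $\gamma\geq 0$, that $V\in L^1_\loc(\Omega)$ and that $V_-$ is infinitesimally form bounded.

Fix $r>0$. Let $\mathcal Q_h$ consist of those cubes $rh\,(k+[0,1)^d)$, $k\in\Z^d$, whose closure lies in $\Omega$, and let $\Omega_h$ be their union. For $x\in Q\in\mathcal Q_h$ put
$$
\delta_h(x):=\frac1{|Q|}\int_Q |V(y)-V(x)|\,dy \,.
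$$
Every $x\in\Omega$ belongs to $\Omega_h$ for all small $h$, and by Lebesgue's differentiation theorem $\delta_h(x)\to0$ for almost every $x$.

Let $E_n(Q)$ be the $n$-th eigenvalue of the Dirichlet operator $-h^2\Delta_Q+V$. As a trial space in the min--max principle we take the span of the first $n$ eigenfunctions of $-\Delta_Q$. These are bounded, so they lie in the form domain. Using $V(y)\leq V(x)+|V(y)-V(x)|$ and \eqref{eq:sup}, we find
\begin{equation}\label{eq:key}
E_n(Q)\leq \lambda_n(r)+V(x)+2^d n\,\delta_h(x) \qquad\text{for all } x\in Q\,.
\end{equation}

Trial functions on different cubes, extended by zero, are trial functions on $\Omega$ that are orthogonal both in $L^2$ and with respect to the form. This gives the first inequality below. The second follows from \eqref{eq:key} by averaging over $x\in Q$, since $h^d=r^{-d}|Q|$:
\begin{align*}
h^d\Tr(-h^2\Delta_\Omega+V)_-^\gamma
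&\geq h^d\sum_{Q\in\mathcal Q_h}\sum_n E_n(Q)_-^\gamma \\
&\geq r^{-d}\sum_n\int_{\Omega_h}\left(\lambda_n(r)+V(x)+2^dn\,\delta_h(x)\right)_-^\gamma dx \,.
\end{align*}
The function $t\mapsto t_-^\gamma$ is nonnegative and lower semicontinuous, also for $\gamma=0$. Therefore Fatou's lemma, applied in $n$ and $x$, yields
$$
\liminf_{h\to0_+}h^d\Tr(-h^2\Delta_\Omega+V)_-^\gamma
\geq\int_\Omega r^{-d}\sum_n\left(\lambda_n(r)+V(x)\right)_-^\gamma dx \,.
$$
Now let $r\to\infty$. By \eqref{eq:riemann} and Fatou's lemma once more, we obtain \eqref{eq:lower}. \qed

\subsection{Upper bound on $\Tr(-h^2\Delta_\Omega+V)_-^\gamma$}\label{sec:upper}

We write $-\Delta$ for the Laplacian on $\R^d$ and extend functions on $\Omega$ by zero. The following is the Lieb--Thirring inequality \cite{LiTh}, whose endpoint cases are due to Cwikel, Lieb and Rozenblum \cite{Cw,Li,Ro1} and to Weidl \cite{We}. It is proved in Section \ref{sec:lt}.

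\begin{proposition}\label{lt}
For $\gamma$ as in Theorem \ref{main} there is a constant $C_{\gamma,d}$ such that, for all $h>0$ and $0\leq U\in L^p(\R^d)$,
\begin{equation}\label{eq:lt}
h^d\Tr(-h^2\Delta-U)_-^\gamma\leq C_{\gamma,d}\int_{\R^d}U^p\,dx \,.
\end{equation}
\end{proposition}

By a step function we mean a finite sum $W=\sum_j w_j\1_{Q_j}$, where $w_j>0$ and the $Q_j$ are disjoint cubes with sides $\ell_j$. We drop the kinetic energy outside these cubes and impose Neumann conditions on each of them. By \eqref{eq:riemann},
\begin{equation}\label{eq:step}
\begin{split}
\limsup_{h\to0_+}h^d\Tr(-h^2\Delta-W)_-^\gamma
&\leq\lim_{h\to0_+}\sum_j h^d\sum_n\left(\mu_n(\ell_j/h)-w_j\right)_-^\gamma \\
&=L_{\gamma,d}^\cl\int_{\R^d}W^p\,dx \,.
\end{split}
\end{equation}

Given a step function $W$ and $0<\theta<1$, put $U:=\theta^{-1}(V_--(1-\theta)W)_+$. Then, on the form domain of the left side,
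$$
-h^2\Delta_\Omega+V\geq(1-\theta)(-h^2\Delta-W)+\theta\,(-h^2\Delta-U) \,.
$$
If $\psi$ is orthogonal to the spectral subspaces for $(-\infty,-\tau)$ of both operators in parentheses, then the form on the right is at least $-\tau\|\psi\|_2^2$. Thus
$$
N(-\tau,-h^2\Delta_\Omega+V)\leq N(-\tau,-h^2\Delta-W)+N(-\tau,-h^2\Delta-U)
$$
for all $\tau\geq0$, and \eqref{eq:step} and \eqref{eq:lt} give
$$
\limsup_{h\to0_+}h^d\Tr(-h^2\Delta_\Omega+V)_-^\gamma\leq L_{\gamma,d}^\cl\,\|W\|_p^p+C_{\gamma,d}\,\|U\|_p^p \,.
$$
Let $W\to(1-\theta)^{-1}V_-$ in $L^p$, so that $U\to0$ in $L^p$, and then let $\theta\to0_+$. This proves \eqref{eq:upper} and Theorem \ref{main}. \qed


\section{The Lieb--Thirring inequality}\label{sec:lt}

In this section we prove Proposition \ref{lt}. The method is not ours. It is due to Rozenblum \cite{Ro1} for $\gamma=0$, and its use for $\gamma>0$ goes back to \cite{We,NeWe}; see also \cite{Ro2,Na}.

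We need two facts from real analysis. The first is the Sobolev embedding $H^1((0,1)^d)\subset L^{2p'}((0,1)^d)$ with $1/p+1/p'=1$, which holds for $\gamma$ as in Theorem~\ref{main}. By H\"older's inequality and scaling, it gives a constant $S=S_{\gamma,d}$ such that, for every cube $Q$ of side $\ell$ and every $\psi\in H^1(Q)$,
\begin{equation}\label{eq:sobolev}
\int_Q U|\psi|^2\,dx\leq S\,m(Q)^{1/p}\int_Q\left(|\nabla\psi|^2+\ell^{-2}|\psi|^2\right)dx\,,
\end{equation}
where $m(Q):=\ell^{2\gamma}\int_QU^p\,dx$. The second is Besicovitch's lemma \cite[Chapter~I]{Gu}: if each point of a bounded set $B\subset\R^d$ is the center of a given closed cube, then $B$ is covered by at most countably many of these cubes, with no point of $\R^d$ lying in more than $\beta=\beta_d$ of them.

\begin{proof}[Proof of Proposition \ref{lt}]
Replacing $U$ by $h^{-2}U$, we may take $h=1$. We may also assume that $U$ has bounded support, since by the variational principle $N(-\tau,-\Delta-\1_{\{|x|<R\}}U)$ increases to $N(-\tau,-\Delta-U)$ as $R\to\infty$.

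Let $c:=(2\beta S)^{-p}$. If $m(Q)\leq c$ for all cubes, then \eqref{eq:sobolev} with $Q\uparrow\R^d$ shows that $-\Delta-U\geq0$. Otherwise, since $m$ is continuous, is monotone under inclusion and tends to zero as a cube shrinks, every point is the center of a cube with $m(Q)=c$. We choose such cubes $Q_j$, with sides $\ell_j$, that cover the support of $U$ with multiplicity at most $\beta$.

Let $\tau\geq0$ and let $\psi\in H^1(\R^d)$ have mean zero on each $Q_j$ with $\ell_j^{-2}>\tau$. Then, for all $j$,
\begin{equation}\label{eq:poincare}
\ell_j^{-2}\int_{Q_j}|\psi|^2\,dx\leq\int_{Q_j}\left(|\nabla\psi|^2+\tau|\psi|^2\right)dx \,.
\end{equation}
Indeed, this is trivial if $\ell_j^{-2}\leq\tau$, and otherwise it holds because the second Neumann eigenvalue of $Q_j$ is $\pi^2\ell_j^{-2}$. Inserting \eqref{eq:poincare} into \eqref{eq:sobolev} and summing, we get
$$
\int_{\R^d}U|\psi|^2\,dx\leq\frac1\beta\sum_j\int_{Q_j}\left(|\nabla\psi|^2+\tau|\psi|^2\right)dx\leq\int_{\R^d}\left(|\nabla\psi|^2+\tau|\psi|^2\right)dx \,.
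$$
Hence $N(-\tau,-\Delta-U)\leq\#\{j:\ \ell_j^{-2}>\tau\}$ for all $\tau\geq0$, and so
$$
\Tr(-\Delta-U)_-^\gamma\leq\sum_j\ell_j^{-2\gamma}=\frac1c\sum_j\int_{Q_j}U^p\,dx\leq\frac\beta c\int_{\R^d}U^p\,dx \,,
$$
as claimed.
\end{proof}


\section{Extension to magnetic operators}\label{sec:mag}

This section is not needed for Theorem \ref{main}. Let $A\in L^2_\loc(\Omega,\R^d)$ and let $g_h$ be real numbers that stay bounded as $h\to0_+$. Following \cite{Fr}, we write $M_h+V$ for the operator in $L^2(\Omega)$ obtained by closing the form
$$
\int_\Omega\left(|(-ih\nabla+g_hA)\psi|^2+V|\psi|^2\right)dx\,,\qquad\psi\in C_c^\infty(\Omega)\,.
$$

\begin{theorem}[Frank \cite{Fr}]\label{mainmag}
For $\gamma$, $\Omega$ and $V$ as in Theorem \ref{main},
$$
\lim_{h\to0_+}h^d\Tr(M_h+V)_-^\gamma=L_{\gamma,d}^\cl\int_\Omega V_-^{\gamma+d/2}\,dx \,.
$$
\end{theorem}

\subsection{Basic properties of magnetic operators on cubes}

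For a cube $Q$ of side $\ell$ and $a\in L^2(Q,\R^d)$, let $K_{Q,a}$ be the Neumann operator, given by the form $\int_Q|(-i\nabla+a)\psi|^2\,dx$ on its maximal domain in $L^2(Q)$. The only additional result that we quote is the diamagnetic inequality, in the two forms
$$
\big|\nabla|\psi|\big|\leq|(-i\nabla+a)\psi|
\qquad\text{and}\qquad
|e^{-tK_{Q,a}}f|\leq e^{-tK_{Q,0}}|f| \,.
$$
They hold almost everywhere for $\psi$ in the form domain, $f\in L^2(Q)$ and $t\geq0$; see \cite[Theorem 7.21]{LiLo} for the first and \cite{HLMW,HuSi} for the second.

For $s>0$, let $F_s$ be the spectral subspace of $K_{Q,a}$ for $[0,s\ell^{-2}]$. With the constant $C_s:=2^de^{2s}\sum_{k\in\N_0^d}e^{-2\pi^2|k|^2}$ we have
\begin{equation}\label{eq:magsup}
|\psi|^2\leq C_s\|\psi\|_2^2/|Q|\quad\text{for }\psi\in F_s\,,\qquad\text{and}\qquad\dim F_s\leq C_s \,.
\end{equation}
For the first bound, write $\psi=e^{-\ell^2K_{Q,a}}f$ with $\|f\|_2\leq e^s\|\psi\|_2$, apply the diamagnetic inequality and expand $|f|$ in cosines. Applied to all linear combinations of orthonormal $\psi_1,\ldots,\psi_n\in F_s$, this bound gives $\sum_i|\psi_i|^2\leq C_s/|Q|$ almost everywhere. Integrating over $Q$ we get the second bound.

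Next, with $\mathcal Q_h$ as in Subsection \ref{sec:lower} and $x\in Q\in\mathcal Q_h$, put
$$
\alpha_h(x):=|g_h|\left(\frac1{|Q|}\int_Q|A(y)-A(x)|^2\,dy\right)^{1/2}.
$$
Then $\alpha_h\to0$ almost everywhere, again by Lebesgue's theorem. For a function $\psi$ on $Q$ let $\tilde\psi(y):=e^{-ig_hA(x)\cdot y/h}\psi(y)$. If $|\psi|^2\leq C/|Q|$ and one of the two norms below is finite, then the triangle inequality gives
\begin{equation}\label{eq:gauge}
\Big|\,\|(-ih\nabla+g_hA)\tilde\psi\|_{L^2(Q)}-\|h\nabla\psi\|_{L^2(Q)}\Big|\leq\sqrt C\,\alpha_h(x) \,.
\end{equation}

\subsection{Lower bound on $\Tr(M_h+V)_-^\gamma$}

In Subsection \ref{sec:lower} we replace each trial function $\psi$ by $\tilde\psi$. The latter is a limit of smooth functions compactly supported in the interior of $Q$, both uniformly and in $H^1$, so it is admissible. By \eqref{eq:sup} and \eqref{eq:gauge}, the estimate \eqref{eq:key} holds for the magnetic Dirichlet operator on $Q$, with $\lambda_n(r)$ replaced by $(\sqrt{\lambda_n(r)}+\sqrt{2^dn}\,\alpha_h(x))^2$. This tends to $\lambda_n(r)$ almost everywhere, and the rest of the argument is unchanged.

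\subsection{Upper bound on $\Tr(M_h+V)_-^\gamma$}

We argue as in Subsection \ref{sec:upper}, but in $L^2(\Omega)$, with $M_h$ in place of $-h^2\Delta$ and with step functions compactly supported in $\Omega$. It suffices to prove \eqref{eq:lt} and \eqref{eq:step} for $M_h$.

For \eqref{eq:lt} we write $M_h=h^2(-i\nabla+a)^2$ with $a=g_hA/h$ and use the cubes of Section \ref{sec:lt}, which do not depend on $a$. To bound the counting function it is enough to consider one finite-dimensional subspace of $C_c^\infty(\Omega)$ at a time. We may then set $a=0$ outside a compact subset of $\Omega$, so that $a\in L^2(\R^d,\R^d)$. Applying \eqref{eq:sobolev} to $|\psi|$ shows that it holds with $-i\nabla+a$ in place of $\nabla$. So does \eqref{eq:poincare}, if the mean-zero condition on $Q_j$ is replaced by orthogonality to the space $F_1$ of that cube. By \eqref{eq:magsup} these are at most $C_1$ conditions per cube, and \eqref{eq:lt} follows with the constant $C_1\beta/c$.

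For \eqref{eq:step}, let $w:=\max W>0$. Fix $r>0$ such that no $\mu_n(r)$ is a positive value of $W$, which excludes only countably many $r$, and put $s:=wr^2$. For $Q\in\mathcal Q_h$ let $e_n(Q)$ be the $n$-th eigenvalue of $h^2K_{Q,g_hA/h}$. If $e_n(Q)<w$, then the first $n$ eigenfunctions lie in $F_s$. In this case \eqref{eq:magsup}, \eqref{eq:gauge} and the min--max principle give
$$
n\leq C_s\qquad\text{and}\qquad\sqrt{\mu_n(r)}\leq\sqrt{e_n(Q)}+\sqrt{C_s}\,\alpha_h(x)\quad\text{for all }x\in Q\,.
$$
Let $W_h:=\sup_QW$ on each $Q\in\mathcal Q_h$. For small $h$ the support of $W$ lies in $\Omega_h$, and Neumann bracketing yields
$$
h^d\Tr(M_h-W)_-^\gamma\leq r^{-d}\sum_{n\leq C_s}\int_{\Omega_h}\Big(\big(\sqrt{\mu_n(r)}-\sqrt{C_s}\,\alpha_h\big)_+^2-W_h\Big)_-^\gamma\,dx \,.
$$
The integrands are bounded by $w^\gamma$ and vanish outside a fixed bounded set. For almost every $x$ we have $W_h(x)=W(x)$ for all small $h$, so they converge almost everywhere to $(\mu_n(r)-W)_-^\gamma$. (For $\gamma=0$ this uses the choice of $r$.) By dominated convergence,
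$$
\limsup_{h\to0_+}h^d\Tr(M_h-W)_-^\gamma\leq\int_\Omega r^{-d}\sum_n(\mu_n(r)-W)_-^\gamma\,dx \,.
$$
Since $W$ is a step function, \eqref{eq:riemann} shows that the right side tends to $L_{\gamma,d}^\cl\int_\Omega W^p\,dx$ as $r\to\infty$. This proves Theorem \ref{mainmag}. \qed


\end{document}
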